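# A short proof of the Krattenthaler–Slater redundancy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler and Slater found the spectrum of a Bayesian mixture of $n$-fold tensor powers of qubit states, the exact redundancy of this mixture, and its asymptotics with error $O(1/n)$. We prove all three results without hypergeometric series, lattice paths or representation theory. The spectrum follows from one Dirichlet integral and a dimension count. A summation by parts then expresses the redundancy through two binomial expectations. The resulting error bound is explicit in all parameters, and the maximally mixed state needs no separate computation.

## 1. The theorem and its history

Fix $n\ge1$ and $u<1$, and put $a=1-u>0$. The $2\times2$ density matrices are

$$\sigma=\frac12\begin{pmatrix}1+z&x-iy\\x+iy&1-z\end{pmatrix},\qquad x^2+y^2+z^2\le1 .$$

Let $\mu$ be the probability measure on this ball with density proportional to $(1-x^2-y^2-z^2)^{-u}=(4\det\sigma)^{a-1}$. Let $\rho$ be a density matrix with eigenvalues $p=(1+r)/2$ and $q=(1-r)/2$, where $0\le r\le1$. The Bayesian mixture and its redundancy at $\rho$ are

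$$\zeta=\int\sigma^{\otimes n}\,d\mu(\sigma),\qquad D=\operatorname{Tr}\rho^{\otimes n}\big(\log\rho^{\otimes n}-\log\zeta\big).$$

Logarithms are natural. Put

$$C_a=\frac{\Gamma(a)\Gamma(a+1)}{\Gamma(2a+2)}=\frac{\sqrt\pi\,\Gamma(a)}{2^{2a+1}\,\Gamma(a+\frac32)},\tag{1}$$

where the second equality is the duplication formula. For $0\le k\le n+1$ put

$$\lambda_k=\frac{\Gamma(k+a)\,\Gamma(n+1-k+a)}{C_a\,\Gamma(n+2a+2)},\qquad m_k=\binom nk-\binom n{k-1}=\frac{n-2k+1}{n+1}\binom{n+1}k .$$

Note that $\lambda_{n+1-k}=\lambda_k$ and $m_{n+1-k}=-m_k$. **Every $O(\cdot)$ in this paper has an absolute constant.**

**Theorem.**

**(i)** The distinct eigenvalues of $\zeta$ are $\lambda_d$ for $0\le d\le n/2$, with multiplicities $(n-2d+1)m_d$.

**(ii)** The redundancy is

$$D=n(p\log p+q\log q)-\sum_{0\le d\le n/2}m_d\,\frac{p^{n+1-d}q^d-p^dq^{n+1-d}}{r}\,\log\lambda_d .$$

**(iii)** For $0\le r<1$,

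$$\begin{aligned}D={}&\frac32\log n-\frac12-\frac32\log2-a\log(1-r^2)+\frac1{2r}\log\frac{1-r}{1+r}\\&+\log\Gamma(a)-\log\Gamma(a+\tfrac32)+O\!\left(\frac{a^2+a^{-1}}{n(1-r)}\right).\end{aligned}$$

**(iv)** For $r=1$,

$$D=(a+1)\log n-(2a+1)\log2+\frac12\log\pi-\log\Gamma(a+\tfrac32)+O\!\left(\frac{(a+1)^2}{n}\right).$$

At $r=0$, the expressions in (ii) and (iii) are read as limits.

### Previous proofs

With error terms $O(1/n)$, this is the main result of Krattenthaler and Slater [KS, Theorem 2, Theorem 7, Corollary 8 and Theorem 9]. Their form of $\lambda_d$ agrees with ours by the duplication formula.

They first compute all entries of $\zeta$. They then verify explicit eigenvectors using Thomae's ${}_3F_2$ transformation, and prove linear independence by induction over ballot paths. Part (ii) requires a further hypergeometric triple sum, and part (iii) rests on seven summation identities. The case $r=0$ and the uniformity of the error are only indicated.

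As [KS] already observes, representation theory can replace some of this work. The shortest previous route to (i) and (ii) that I know uses the Schur–Weyl, or total spin, decomposition of $\rho^{\otimes n}$; see [CEM]. It leaves the asymptotic analysis still to be done.

Hayashi [H] followed the Schur–Weyl route in every dimension, using estimates from [MH]. He obtained redundancy expansions through the constant term for states with distinct positive eigenvalues, without a rate. Hayden, Maloney, Wang and Yang [HMWY] obtain related expansions with error $o(1)$ for a fixed spectrum. These results are more general in the dimension, but they do not give the rate in (iii) or its uniformity near $r=0$.

### What is new

1. **The spectrum is found without decomposing the tensor power into irreducibles.** We show directly that adjacent weight spaces have the same spectrum apart from one eigenvalue (Lemma 2). This needs no eigenbasis, Schur's lemma, character formula or dimension formula. It does not even use the $\mathfrak{sl}_2$ commutation relations.

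2. **The asymptotics are read off from one exact identity, (5).** It separates $D$ into a part handled by Stirling's formula and a difference quotient. The difference quotient produces the term $\frac1{2r}\log\frac{1-r}{1+r}$ and gives uniformity at $r=0$.

3. **The error terms are explicit in $r$ and $u$.** In [KS] they are asserted to be uniform for $r\le1-\varepsilon$, which (iii) contains, and also uniform in $u$. Uniformity over all $u<1$ is false. Section 5 shows that (iii) and (iv) give uniformity on exactly those sets of $u$ for which it holds.

The ingredients are classical. Raising and lowering operators on subsets are standard; see [P]. Triangular factorization is the usual way to evaluate gamma integrals over positive matrices [FK, Chapter VII], and Dunkl used it to reduce moments of density matrices to Dirichlet integrals [SD]. No result from these references is assumed below.

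## 2. The spectrum

Let $e_0,e_1$ be the standard basis of $\mathbb C^2$. Let $W_k\subset(\mathbb C^2)^{\otimes n}$ be the span of the basis tensors with exactly $k$ factors $e_1$. Thus $\dim W_k=\binom nk$, and $W_{-1}=W_{n+1}=0$. For a $2\times2$ matrix $H$, write $\widehat H=H_1+\dots+H_n$, where $H_j$ is $H$ acting on the $j$th factor.

The measure $\mu$ is invariant under unitary conjugation. Hence the positive definite matrix $\zeta$ commutes with $U^{\otimes n}$ for every unitary $U$. Differentiating at $U=I$ shows that $\zeta$ commutes with $\widehat H$ for Hermitian $H$, and so by linearity for all $H$. We use three instances of this symmetry.

- Taking $H=\operatorname{diag}(0,1)$ shows that $\zeta$ preserves each $W_k$.
- $\zeta$ commutes with $A=\widehat N$ and with $A^*$, where $N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. Here $AW_k\subset W_{k-1}$ and $A^*W_{k-1}\subset W_k$.
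- $\zeta$ commutes with the flip $F$ that exchanges $e_0$ and $e_1$ in every factor. Here $FW_k=W_{n-k}$ and $AF=FA^*$.

**Lemma 1.** *If $v\in W_k$ is a unit vector and $Av=0$, then $\langle v,\zeta v\rangle=\lambda_k$.*

*Proof.* Factor a positive definite density matrix as

$$\sigma=\begin{pmatrix}s&b\\\bar b&1-s\end{pmatrix}=R^*\begin{pmatrix}s&0\\0&t\end{pmatrix}R,\qquad R=\begin{pmatrix}1&b/s\\0&1\end{pmatrix},\qquad t=1-s-\frac{|b|^2}s .$$

Since $R=e^{(b/s)N}$, we have $R^{\otimes n}v=e^{(b/s)A}v=v$. Therefore

$$\langle v,\sigma^{\otimes n}v\rangle=\langle v,\operatorname{diag}(s,t)^{\otimes n}v\rangle=s^{n-k}t^k .$$

Lebesgue measure on the ball is proportional to $ds\,d(|b|^2)\,d(\arg b)$, that is, to $s\,ds\,dt\,d(\arg b)$. Also $\det\sigma=st$. So under $\mu$ the pair $(s,t)$ has density proportional to $s^at^{a-1}$ on the triangle $s,t>0$, $s+t\le1$. Dirichlet's integral over this triangle is

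$$\iint s^{\alpha-1}t^{\beta-1}\,ds\,dt=\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta+1)}\qquad(\alpha,\beta>0).$$

Thus the normalizing constant is $C_a$, and

$$\langle v,\zeta v\rangle=C_a^{-1}\iint s^{n-k+a}\,t^{k+a-1}\,ds\,dt=\lambda_k.\qquad\square$$

**Lemma 2.** *Let $0\le k\le n+1$. In passing from $W_{k-1}$ to $W_k$, the multiplicity of $\lambda_k$ as an eigenvalue of $\zeta$ changes by $m_k$. All other multiplicities are unchanged.*

*Proof.* Let $\lambda\ne\lambda_k$, and write $W_j(\lambda)=\{v\in W_j:\zeta v=\lambda v\}$. Consider the maps

$$A:W_k(\lambda)\to W_{k-1}(\lambda),\qquad A^*:W_{k-1}(\lambda)\to W_k(\lambda).$$

The first is injective by Lemma 1. If the second killed a unit vector $v$, then $A$ would kill $Fv\in W_{n+1-k}(\lambda)$, and Lemma 1 would give $\lambda=\lambda_{n+1-k}=\lambda_k$. So both maps are injective, and the two spaces have equal dimension.

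Since $\zeta$ is Hermitian, the whole difference $\dim W_k-\dim W_{k-1}=m_k$ must come from $\lambda_k$. $\square$

*Proof of (i).* By Lemma 2, for $k\le n/2$ the spectrum on $W_k$ consists of $\lambda_0,\dots,\lambda_k$, taken $m_0,\dots,m_k$ times. The flip gives the same spectrum on $W_{n-k}$. So $\lambda_d$ occurs $m_d$ times in each of the $n-2d+1$ spaces $W_d,\dots,W_{n-d}$. The listed values are distinct because $\lambda_d/\lambda_{d+1}=(n-d+a)/(d+a)>1$ for $d<n/2$. $\square$

## 3. The exact redundancy

We have $D=n(p\log p+q\log q)-T$, where $T=\operatorname{Tr}\rho^{\otimes n}\log\zeta$. By unitary invariance we may take $\rho=\operatorname{diag}(p,q)$. Then $\rho^{\otimes n}$ is the scalar $p^{n-k}q^k$ on $W_k$, so

$$T=\sum_{k=0}^np^{n-k}q^k\tau_k,\qquad\text{where }\tau_k=\operatorname{Tr}\big(\log\zeta|_{W_k}\big).\tag{2}$$

In particular, $D$ is continuous in $r$. It therefore suffices to prove (ii) and (iii) for $r>0$.

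Lemma 2 gives $\tau_k-\tau_{k-1}=m_k\log\lambda_k$, with $\tau_{-1}=\tau_{n+1}=0$. Multiplying (2) by $r=p-q$ yields

$$rT=\sum_{k=0}^{n+1}p^{n+1-k}q^k(\tau_k-\tau_{k-1})=\sum_{k=0}^{n+1}m_k\,p^{n+1-k}q^k\log\lambda_k .\tag{3}$$

Pairing the terms $k$ and $n+1-k$ proves (ii). $\square$

For the asymptotics we instead insert $m_k=\binom nk-\binom n{k-1}$ in (3). Let $X_\theta$ denote a binomial random variable with parameters $(n,\theta)$, and write $X=X_q$. Then (3) reads

$$rT=p\,\mathbb E\log\lambda_X-q\,\mathbb E\log\lambda_{X+1}.$$

Since $p,q=(1\pm r)/2$, this says

$$T=\frac12\,\mathbb E\log(\lambda_X\lambda_{X+1})+\frac1{2r}\,\mathbb E\log\frac{\lambda_X}{\lambda_{X+1}} .\tag{4}$$

The numbers $\lambda_X$ and $\lambda_{X+1}$ are, respectively, $n-X+a$ and $X+a$ times the common factor

$$\frac{\Gamma(X+a)\,\Gamma(n-X+a)}{C_a\,\Gamma(n+2a+2)} .$$

Moreover, $n-X$ has the law of $X_p$. So if we define

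$$g(x)=\log\Gamma(x)+\tfrac12\log x,\qquad G(\theta)=\mathbb E\,g(X_\theta+a),\qquad L(\theta)=\mathbb E\log(X_\theta+a),$$

then (4) gives the exact identity

$$\boxed{\,D=n(p\log p+q\log q)+\log\big(C_a\Gamma(n+2a+2)\big)-G(p)-G(q)-\frac{L(p)-L(q)}{2(p-q)}.\,}\tag{5}$$

## 4. The asymptotics

Put $\varphi(x)=x\log x-x$. For all $x,c>0$,

$$g(x)=\varphi(x)+\tfrac12\log2\pi+O(1/x),\qquad\varphi(x+c)=(x+c)\log x-x+O(c^2/x).\tag{6}$$

The first estimate is Stirling's formula, whose remainder lies between $0$ and $1/(12x)$ for every $x>0$. The second follows from $\frac c{x+c}\le\log(1+\frac cx)\le\frac cx$. Together they give, for $c\ge1$,

$$\log\Gamma(n+c)=(n+c-\tfrac12)\log n-n+\tfrac12\log2\pi+O(c^2/n).\tag{7}$$

Write $\kappa=a^2+a^{-1}$, so that $1$, $a$, $a^2$ and $a^{-1}$ are all at most $\kappa$.

**Lemma 3.** *For $0<\theta<1$,*

$$L'(\theta)=\frac1\theta+O\!\left(\frac{\kappa}{n\theta^2}\right),\tag{8}$$

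$$G(\theta)=(n\theta+a)\log(n\theta)-n\theta+\frac12\log2\pi+\frac{1-\theta}2+O\!\left(\frac\kappa{n\theta}\right).\tag{9}$$

*Proof of (8).* Let $Y$ be binomial with parameters $(n-1,\theta)$. Absorbing the denominators into the binomial coefficients gives

$$\mathbb E\frac1{Y+1}=\frac{1-(1-\theta)^n}{n\theta},\qquad\mathbb E\frac1{(Y+1)(Y+2)}\le\frac1{n^2\theta^2}.\tag{10}$$

Differentiating the binomial probabilities gives

$$L'(\theta)=n\,\mathbb E\big[\log(Y+a+1)-\log(Y+a)\big].$$

By the mean value theorem, the bracket equals $1/(Y+\xi)$ for some $\xi\in(a,a+1)$ depending on $Y$. Furthermore,

$$\left|\frac1{Y+\xi}-\frac1{Y+1}\right|\le\frac{\max(1,a)}{(Y+1)(Y+a)}\le\frac{2\kappa}{(Y+1)(Y+2)} .$$

Now (8) follows from (10) and $(1-\theta)^n\le e^{-n\theta}\le1/(n\theta)$.

*Proof of (9).* Write $X_\theta+a=M+h$, where $M=n\theta+a$ is the mean. Then

$$\varphi(M+h)=\varphi(M)+h\log M+\frac{h^2}{2M}-\frac{h^3}{6M^2}+O\!\left(\frac{h^4}{M^3}\right).$$

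This holds for all $h>-M$. Indeed, with $y=h/M$ the remainder is $M$ times $(1+y)\log(1+y)-y-\frac{y^2}2+\frac{y^3}6$. That function divided by $y^4$ has finite limits at $-1$, $0$ and $\infty$, and so is bounded.

With $V=n\theta(1-\theta)\le M$, the central moments of the binomial distribution satisfy

$$\mathbb Eh=0,\qquad\mathbb Eh^2=V,\qquad|\mathbb Eh^3|\le V,\qquad\mathbb Eh^4\le3V^2+V .$$

Since $V/M=(1-\theta)(1-a/M)$ and $M\ge\max(a,n\theta)$, we obtain

$$\mathbb E\,\varphi(X_\theta+a)=\varphi(n\theta+a)+\frac{1-\theta}2+O\!\left(\frac\kappa{n\theta}\right).$$

Now apply both parts of (6). The expected Stirling remainder is at most $\mathbb E\frac1{X_\theta+a}\le\kappa\,\mathbb E\frac1{X_\theta+1}\le\frac\kappa{n\theta}$, by (10) with $n+1$ in place of $n$. This gives (9). $\square$

*Proof of (iii).* Integrate (8) from $q$ to $p$. Since $\int_q^p\theta^{-2}d\theta=r/(pq)$, the factor $r$ cancels in the error, and

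$$\frac{L(p)-L(q)}{2(p-q)}=\frac1{2r}\log\frac pq+O\!\left(\frac\kappa{nq}\right).$$

By (9),

$$G(p)+G(q)=n(p\log p+q\log q)+(n+2a)\log n+a\log(pq)-n+\log2\pi+\frac12+O\!\left(\frac\kappa{nq}\right).$$

Substitute these two estimates in (5), together with (7) for $c=2a+2$:

$$D=\frac32\log n-\frac12-\frac12\log2\pi+\log C_a-a\log(pq)-\frac1{2r}\log\frac pq+O\!\left(\frac\kappa{nq}\right).$$

By (1) and $4pq=1-r^2$, this is (iii). $\square$

*Proof of (iv).* Here $q=0$, so (2) gives $T=\tau_0=\log\lambda_0$. Hence

$$D=\log\frac{C_a}{\Gamma(a)}+\log\frac{\Gamma(n+2a+2)}{\Gamma(n+a+1)},$$

and (iv) follows from (1) and (7). $\square$

This completes the proof of the theorem.

## 5. Two remarks on the original statement

Neither remark is used in the proof.

**The range of uniformity in $u$ is best possible.** Fix any $n$. In terms of rising factorials,

$$\lambda_d=\frac{(a)_d\,(a+1)_{n-d}}{(2a+2)_n}.$$

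As $a\to\infty$, every $\lambda_d$ tends to $2^{-n}$, so $D$ stays bounded. The main terms of (iii) and (iv), however, tend to $-\infty$. So neither error is uniform on an unbounded set of $a$.

As $a\to0$, we have $\lambda_0\to1/(n+1)$, while $\lambda_d/a$ has a positive limit for $1\le d\le n/2$. At $r=0$, part (i) therefore shows that

$$D-\big(1-(n+1)2^{-n}\big)\log(1/a)$$

stays bounded. The main term of (iii) is $\log(1/a)$ plus a bounded quantity, so the error in (iii) is unbounded.

Thus a uniform $O(1/n)$ bound for $0\le r\le1-\varepsilon$ requires both $a$ and $1/a$ to be bounded. For $r=1$ it requires $a$ to be bounded. Parts (iii) and (iv) show that these conditions also suffice.

**The entries of $\zeta$.** In [KS], part (i) is stated for a matrix given by its entries. These also follow from the coordinates in Lemma 1.

An entry of $\sigma^{\otimes n}$ has the form $s^i(1-s)^jb^l\bar b^{\,l'}$ with $i+j+l+l'=n$. Its mean vanishes unless $l=l'$, because $\arg b$ is uniform and independent of $(s,t)$. For $l=l'$, substitute $t=(1-s)w$, so that $|b|^2=s(1-s)(1-w)$. The mean then factors into two beta integrals:

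$$C_a^{-1}\,B(i+l+a+1,\;j+l+a+1)\,B(a,\;l+1).$$

By the duplication formula, this is the expression in [KS, Theorem 1].
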